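# Sequential-Test Bisection Revisited: Short Proofs of the Adaptive Rate and the Normal Limit

Claude

*Autonomous unpublished manuscript*

## Abstract

Yu, Banerjee and Ritov proved that sequential-test bisection (STB) locates the root of a noisy regression function at rate $\widetilde O(n^{-1/(2\gamma)})$ without knowing the local exponent $\gamma$. They also proved that an augmented version is asymptotically normal at a root with positive slope. We derive both theorems, at full strength, from one pathwise lemma on the length of a stage. The rate follows from a single inequality between the budget and the realized error, which covers jump crossings as well. The normal limit follows from three elementary sums over the design points. Its proof uses no limit theorem for stopping times and no truncation or coupling.

## 1 Introduction

Since Robbins and Monro (1951), the standard model for noisy root finding has been
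$$
Y_i=f(x_i)+\varepsilon_i,\qquad i\ge1 .
$$
Each location $x_i$ may depend on earlier data, and the target is the point $\theta$ where $f$ changes sign. Yu, Banerjee and Ritov (2025), cited below as YBR, analyze a bisection scheme that stays at each point until a sequential test has decided the sign of $f$ there. We give simpler proofs of their two central guarantees.

**Rate of convergence.** Their main theorem (YBR, Theorem 1) gives a finite-sample error bound of order $\widetilde O(n^{-1/(2\gamma)})$ when $|f(x)|\ge c_0|x-\theta|^\gamma$ near $\theta$. We restate it as Theorem 2.

**Inference.** When $f'(\theta)>0$, they randomize the section points and fit a line to all the data. The root of this line is asymptotically normal, and its variance can be estimated (YBR, Section 6.3). We restate this as Theorem 5.

*Main contributions.* Both proofs start by comparing the running sum of a stage with its threshold at the last two observations. Table 1 shows which steps of the original arguments are replaced.

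| Step | YBR | This paper |
|---|---|---|
| Rate: failure probability | Integral comparison at each stage, then a sum over stages | A geometric sum and a telescoping sum |
| Rate: error bound | A cutoff on the number of stages and two cases, repeated for jumps | One inequality, (4.3) |
| Normal limit: spread of the design | Localization of stopping times, a central limit theorem for them, and a count of short stages | Lemma 1(c), used twice |
| Normal limit: cost of a stage | Inversion of $j/\log(j+1)$ and a lower bound on the distance to $\theta$ at every stage | Lemma 1(b) and one cutoff, $n^{-1/4}$ |
| Normal limit: unbounded $f$ | Truncation, coupling of two runs, and an iterated limit | One tight random constant |

*Table 1. Comparison of the proofs.*

The two savings differ in size. The original proof of the rate is already short, and ours condenses it while keeping its two ingredients, a Chernoff bound and the longest stage. For the normal limit, which YBR develop across their Appendices B, C and I, most of the supporting theory becomes unnecessary. No result of YBR is assumed.

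***Organization.*** Section 2 attributes the ideas we use. Section 3 describes the procedure and states the pathwise lemma. Sections 4 and 5 state the two theorems, and the Appendix proves everything.

### 1.1 Notations

The search interval $\mathcal I$ is compact, has length $R$, and contains $\theta$ in its interior. Observations are indexed by $i$ and stages by $t$. We write $|B|$ for the Lebesgue measure of a set $B$, and $\vee,\wedge$ for maximum and minimum. The positive constants $c,C$ may vary between occurrences but never depend on $n$, $K$ or $t$. The weakest signal at distance at least $d$ from the root is
$$
g(d)=\inf\{|f(x)|:x\in\mathcal I,\ |x-\theta|\ge d\},\qquad \inf\emptyset=\infty .
$$

## 2 Related work

*Bisection with sequential tests.* Frazier, Henderson and Waeber (2016) combine tests of power one with probabilistic bisection. Fontaine, Mannor and Perchet (2019) sample each midpoint until a confidence interval excludes zero, and obtain regret bounds that adapt to a Łojasiewicz exponent. They bound the length of a stage by a logarithm divided by the squared signal. Lemma 1(b) is the same bound for the STB threshold, and it appears in YBR too.

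*Adaptation to the local signal.* Ramdas and Singh (2015) and Locatelli, Carpentier and Kpotufe (2017) adapt to an unknown exponent in active threshold learning. Zhu, Chatterjee, Duchi and Lafferty (2016) bound the error of a fixed-batch binary search by the width of the region where the signal is small. Our $g$ plays the role of the inverse of their modulus.

*The original analysis.* We know of no proof of Theorem 2 or Theorem 5 other than that of YBR. From them we take the noise events, the pathwise comparisons in Lemma 1, and the use of the longest stage. We also take the geometric spacing of the design on each side of $\theta$, the least-squares identities, and the stopped martingale. Their Appendix I.2 is the closest precedent for Lemma 6. It obtains such estimates for a truncated regression function from two-sided bounds on each stopping time. For least squares under general adaptive designs, see Lai and Wei (1982).

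## 3 Sequential-test bisection

The following condition is in force throughout.

**Assumption 1.** We have $(x-\theta)f(x)>0$ for $x\ne\theta$, and $g(d)>0$ for every $d>0$.

Fix $v>0$ and $K\ge2$, and set $\mathcal I_1=\mathcal I$. Stage $t$ consists of three steps.

1. Choose a point $X_t\in\mathcal I_t$.
2. Observe repeatedly at $X_t$ until the sum $S_{j,t}$ of the first $j$ responses of the stage satisfies
$$
|S_{j,t}|>h_{j,t}:=v\sqrt{2j(K+t)\log(j+1)} .
$$
3. Form the closed interval $\mathcal I_{t+1}$ by moving the right endpoint to $X_t$ if that sum is positive, and the left endpoint otherwise.

We let this run indefinitely, and a budget $n$ reveals its first $n$ observations. Let $J$ be the number of stages completed within the budget, and let $m_t$ be the number of revealed observations in stage $t$. The current interval is $\mathcal I_{J+1}$, and $n=\sum_{t\le J+1}m_t$.

In STB, $X_t$ is the midpoint of $\mathcal I_t$. The estimate $\widehat\theta_n$ is the point of $\mathcal I_{J+1}$ nearest to $X_{t_n}$, where $t_n$ is the first index maximizing $m_t$.

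### 3.1 Within-stage bounds

If stage $t$ is reached, let $s_t$ count the observations before it, and put $W_{j,t}=\varepsilon_{s_t+1}+\dots+\varepsilon_{s_t+j}$. For $a\in\{1/2,1\}$ define
$$
E_a=\{|W_{j,t}|\le a\,h_{j,t}\text{ for all }j\ge1\text{ and all reached stages }t\}.
$$
Clearly $E_{1/2}\subset E_1$. The next lemma holds for any rule for choosing $X_t$.

**Lemma 1.** *For every budget $n$, statements* (a) *and* (b) *hold on $E_1$, and* (c) *holds on $E_{1/2}$.*

(a) $\theta\in\mathcal I_t$ *for* $t\le J+1$.

(b) $(m_t-1)f(X_t)^2\le 8v^2(K+t)\log n$ *for* $t\le J+1$.

(c) $m_tf(X_t)^2\ge\frac12v^2(K+t)\log(m_t+1)$ *for* $t\le J$.

The proof is in Appendix A.

## 4 Convergence theory

**Assumption 2 (Sub-Gaussian noise).** For all $i$ and all real $\lambda$,
$$
\mathbb E(e^{\lambda\varepsilon_i}\mid\varepsilon_1,\dots,\varepsilon_{i-1})\le e^{v^2\lambda^2/2}.
$$

**Assumption 3 (Local signal).** For some $c_0,\gamma,\eta>0$, we have $|f(x)|\ge c_0|x-\theta|^\gamma$ whenever $|x-\theta|\le\eta$.

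Assumption 2 covers both the independent errors of YBR and their martingale extension. Their common-variance and upper-envelope conditions are not needed.

**Theorem 2.** *Suppose Assumptions 1–3 hold. Let $\Delta\in(0,1)$ and $K\ge\lceil\log_2(4/\Delta)\rceil$, and put*
$$
T_n=\Big\lceil\frac{\log_2(n+1)}{2\gamma}\Big\rceil+1,\qquad
B_n=4v\sqrt{\frac{T_n(K+T_n)\log(n+1)}n}.
$$
*On one event of probability at least $1-\Delta$, STB satisfies*
$$
|\widehat\theta_n-\theta|\le R(n+1)^{-1/(2\gamma)}\vee(B_n/c_0)^{1/\gamma}\tag{4.1}
$$
*for every $n$ with $n\ge4T_n$ and $B_n<g(\eta)$. Let $n_0$ be the least such $n$. On the same event, for every $n\ge n_0$,*
$$
|\widehat\theta_n-\theta|\le\big[R\vee C_\gamma(v/c_0)^{1/\gamma}\big]
\Big\{\frac{(K+\log n)\log^2n}{n}\Big\}^{1/(2\gamma)},\tag{4.2}
$$
*where $C_\gamma$ depends only on $\gamma$.*

The proof, in Appendix B, bounds the budget in terms of the realized error $d=|\widehat\theta_n-\theta|$. It shows that on $E_1$, whenever $d>0$,
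$$
n\le\tau\Big\{1+\frac{8v^2(K+\tau)\log n}{g(d)^2}\Big\},\qquad \tau=\log_2\frac{2R}{d}.\tag{4.3}
$$
The first factor bounds the number of stages, and the second bounds the length of the longest one. Assumption 3 plays no part in (4.3).

**Remark 3.** Because $T_n$ jumps, the two conditions defining $n_0$ need not persist for larger $n$. The proof in YBR obtains (4.2) from a separately defined starting point, which is at least $n_0$. Ours covers all $n\ge n_0$, as their statement asserts.

**Remark 4 (Coverage and jumps).** Since $\mathbb P(E_1)\ge1-\Delta$, Lemma 1(a) says that the intervals $\mathcal I_t$ form a confidence sequence.

Inequality (4.3) also gives the jump bound in Section 4.3 of YBR. Suppose that $|f(x)|\ge b>0$ for $x\ne\theta$, and put $y=(b/(8v))\sqrt{n/\log(n+1)}$. Their conditions on $n$ read $2(K+1)\le y\le n/4$. If $\tau\le y$, then (4.3) gives $n\le y+n/4\le n/2$, which is impossible. Hence
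$$
d\le 2R\,2^{-y}\le R\,2^{-y/2}\le R\exp\Big\{-\frac{b\log2}{16\sqrt2\,v}\sqrt{\frac n{\log n}}\Big\}.
$$

## 5 Asymptotic normality

### 5.1 Augmented STB

In augmented STB, $X_t$ lies a fraction $\lambda_t+Z_t$ of the way across $\mathcal I_t$. The $Z_t$ are independent uniform variables on $[-1/8,1/8]$, independent of the errors. The weight $\lambda_t\in[3/8,5/8]$ is computed from earlier stages. YBR use a clipped interpolation weight, but its form does not matter here.

Let $\bar x$ and $\bar Y$ be the means over all $n$ observations, and let $D_n=\sum_i(x_i-\bar x)^2$. The estimates are
$$
\widehat\beta_n=\frac{\sum_i(x_i-\bar x)Y_i}{D_n},\qquad
\widetilde\theta_n=\bar x-\frac{\bar Y}{\widehat\beta_n},\qquad
\widehat\sigma_n^2=\frac{\sum_i(Y_i-\bar Y)^2-\widehat\beta_n^2D_n}{n},
$$
and $\widehat V_n=\widehat\sigma_n^2/\widehat\beta_n^2$. Default values are returned if $D_n=0$ or $\widehat\beta_n\le0$.

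**Assumption 4 (Positive slope).**

1. The function $f$ is finite and Borel measurable. For some $\beta,r_0>0$ and $L\ge0$, the remainder $\rho(x)=f(x)-\beta(x-\theta)$ satisfies $|\rho(x)|\le L(x-\theta)^2$ whenever $|x-\theta|\le r_0$.
2. The errors are i.i.d. and centered, with variance $\sigma^2>0$ and $\mathbb E|\varepsilon_1|^p<\infty$ for some $p>2$.

### 5.2 The limit and variance estimation

**Theorem 5.** *Suppose Assumptions 1 and 4 hold. Fix any $v>0$, and let $K=K(n)\ge2$ satisfy $K\to\infty$ and $K=o(\log n)$. Then*
$$
\sqrt n(\widetilde\theta_n-\theta)=-\frac1{\beta\sqrt n}\sum_{i=1}^n\varepsilon_i+o_P(1)\ \xrightarrow{d}\ \mathcal N(0,\sigma^2/\beta^2).
$$
*The estimates $\widehat\beta_n$, $\widehat\sigma_n^2$ and $\widehat V_n$ converge in probability to $\beta$, $\sigma^2$ and $\sigma^2/\beta^2$. Consequently $(n/\widehat V_n)^{1/2}(\widetilde\theta_n-\theta)\xrightarrow{d}\mathcal N(0,1)$.*

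The proof rests on three sums of the displacements $u_i=x_i-\theta$. From now on, $\ell=\log n$.

**Lemma 6.** *Under the conditions of Theorem 5, with probability tending to one, $E_{1/2}$ occurs and*
$$
\sum_{i=1}^n|u_i|\le C\sqrt n\,\ell,\qquad
c\ell^3\le\sum_{i=1}^nu_i^2\le C\ell^3,\qquad
\sum_{i=1}^n|u_i|^3\le CK\ell .
$$

These bounds give $\widehat\beta_n-\beta=o_P(1/\ell)$ and $\bar x-\theta=O_P(\ell/\sqrt n)$. The slope error affects the root estimate through the product of these two quantities, which is $o_P(n^{-1/2})$. Appendix C proves the lemma and the theorem.

## 6 Concluding remarks

Neither theorem requires the distribution of the stopping times. The rate uses an upper bound on the longest stage. The normal limit uses upper and lower bounds on stage lengths, and only up to constant factors. The minimax lower bound, the efficiency bounds and the level-set results of YBR are separate statements that we have not treated.

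# Appendix

Besides Chernoff's bound and the classical limit theorems for i.i.d. sums, we use one textbook fact. For i.i.d. centered variables with a finite moment of order $p\ge2$, the Doob and Marcinkiewicz–Zygmund inequalities (Chow and Teicher, 1997) give
$$
\mathbb E\max_{j\le m}|\varepsilon_1+\dots+\varepsilon_j|^p\le C_p\,m^{p/2}\,\mathbb E|\varepsilon_1|^p,\qquad m\ge1.\tag{M}
$$

## A Within-stage bounds

**Proof of Lemma 1.** For $j\le m_t$ we have $jf(X_t)=S_{j,t}-W_{j,t}$.

First take $t\le J$ and $j=m_t$. On $E_1$ we have $|S_{j,t}|>h_{j,t}\ge|W_{j,t}|$, so $f(X_t)$ has the sign of $S_{j,t}$. By Assumption 1, the retained part of the interval contains $\theta$. (If $X_t=\theta$, both parts do.) This proves (a) by induction. On $E_{1/2}$ the same identity gives $j|f(X_t)|>h_{j,t}/2$, and squaring gives (c).

Next take $t\le J+1$ and $j=m_t-1$. If $j\le0$, then (b) is trivial. Otherwise the test had not stopped at $j$, so $j|f(X_t)|\le2h_{j,t}$ on $E_1$. Squaring and using $j+1\le n$ gives (b). ∎

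## B The adaptive rate

**Proof of Theorem 2.**

*The noise event.* The event $\{s_t=s\}$ is determined by $\varepsilon_1,\dots,\varepsilon_s$. Conditionally on it, Assumption 2 bounds the moment generating function of $W_{j,t}$ by $e^{jv^2\lambda^2/2}$. Apply Chernoff's bound and sum over $t$ first:
$$
\mathbb P(E_1^c)\le2\sum_{j\ge1}\sum_{t\ge1}(j+1)^{-K-t}
=2\sum_{j\ge1}\frac{(j+1)^{1-K}}{j(j+1)}\le2^{2-K}\le\Delta .
$$

*The budget inequality.* Work on $E_1$, with $d=|\widehat\theta_n-\theta|>0$. Both $\theta$ and $\widehat\theta_n$ lie in $\mathcal I_{J+1}$, so $d\le R2^{-J}$, that is, $J+1\le\tau$. Projection onto $\mathcal I_{J+1}$ cannot increase the distance to $\theta$, so $|f(X_{t_n})|\ge g(d)$. Since $n\le(J+1)m_{t_n}$, Lemma 1(b) gives (4.3).

*Substitution.* Put
$$
\tau_n=1+\frac{\log_2(n+1)}{2\gamma}\le T_n,\qquad
b_n^2=\frac{32v^2\tau_n(K+\tau_n)\log(n+1)}{3n}\le\frac23B_n^2 ,
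$$
and suppose that
$$
n\ge4\tau_n,\qquad b_n<g(\eta).\tag{B.1}
$$
If $d>R(n+1)^{-1/(2\gamma)}$, then $\tau<\tau_n\le n/4$, and (4.3) rearranges to $g(d)\le b_n$. Assumption 3 gives $g(d)\ge g(\eta)\wedge c_0d^\gamma$, so $c_0d^\gamma\le b_n$. Thus (B.1) implies
$$
d\le R(n+1)^{-1/(2\gamma)}\vee(b_n/c_0)^{1/\gamma}.\tag{B.2}
$$
This proves (4.1).

*The range $n\ge n_0$.* We check that (B.1) persists beyond $n_0$. Write $n=n_0e^w$ with $w\ge0$. Since $n_0\ge4T_{n_0}\ge8$, we have $\log(n_0+1)>2$. Each of $\log(n+1)$, $\tau_n$ and $K+\tau_n$ is therefore at most $1+w/2$ times its value at $n_0$. Hence $\tau_n\le e^w\tau_{n_0}\le n/4$. As $(1+w/2)^3e^{-w}\le27/(8e)<3/2$, we also get
$$
b_n^2\le\tfrac32b_{n_0}^2\le B_{n_0}^2<g(\eta)^2 .
$$
So (B.2) holds for all $n\ge n_0$. For these $n$, we have $\log(n+1)\le2\log n$ and $\tau_n\le2A\log n$, where $A=1+1/(2\gamma\log2)$. Inserting these bounds in (B.2) gives (4.2) with $C_\gamma=(10A)^{1/\gamma}$. ∎

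## C Proofs for augmented STB

Throughout, $n$ is large and $e_t=X_t-\theta$. Shrink $r_0$ so that $Lr_0\le\beta/2$. Since $g(r_0)>0$,
$$
|f(x)|\ge c|x-\theta|\ \text{ on }\mathcal I,\qquad |f(x)|\le2\beta|x-\theta|\ \text{ for }|x-\theta|\le r_0 .\tag{C.1}
$$
Each $X_t$ lies in the middle half of $\mathcal I_t$, so $R4^{1-t}\le|\mathcal I_t|\le R(3/4)^{t-1}$. Fix $t_0$ with $R(3/4)^{t_0-1}\le r_0$. Given the earlier stages, $X_t$ is uniform on an interval of length $|\mathcal I_t|/4$. Thus, for every Borel set $B$,
$$
\mathbb P(\text{stage }t\text{ is reached and }X_t\in B)\le4^t|B|/R .\tag{C.2}
$$

### C.1 Sampling geometry

**Proof of Lemma 6.**

*The noise event.* Let $\xi=\sup_{j\ge1}|\varepsilon_1+\dots+\varepsilon_j|/\sqrt{j\log(j+1)}$. Applying (M) to each block $2^k\le j<2^{k+1}$ gives
$$
\mathbb E\xi^p\le C\sum_{k\ge0}(k+1)^{-p/2}<\infty .
$$
Conditionally on $\{s_t=s\}$, the errors after time $s$ keep their original law. By Markov's inequality,
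$$
\mathbb P(E_{1/2}^c)\le\sum_{t\ge1}\mathbb P\{\xi^2>v^2(K+t)/2\}\le C\sum_{t\ge1}(K+t)^{-p/2}\longrightarrow0 .
$$
We work on $E_{1/2}$. There Lemma 1(a) gives $|e_t|\le R(3/4)^{t-1}$.

*Stage lengths.* For $t_0\le t\le J$, Lemma 1(c) and (C.1) give $m_te_t^2\ge c\,t\log(m_t+1)$. In particular $m_t\ge c(4/3)^{2t}$, so $\log(m_t+1)\ge ct$. Since $m_t\le n$, this forces $J\le C\ell$. Substituting the bound on $\log(m_t+1)$ back gives
$$
m_te_t^2\ge ct^2\qquad(t_0\le t\le J).\tag{C.3}
$$
In the other direction, Lemma 1(b), (C.1) and $|e_t|\le R$ give
$$
m_te_t^2\le C(K+t)\ell\le C\ell^2\qquad(t\le J+1).\tag{C.4}
$$

*Upper bounds.* Summing (C.4) over $t\le J+1$ yields
$$
\sum_iu_i^2\le C\ell^3,\qquad \sum_i|u_i|^3\le C\ell\sum_{t\ge1}(K+t)(3/4)^t\le CK\ell .
$$
Suppose that $s<t$ and $e_s,e_t>0$. The left endpoint of $\mathcal I_t$ is at most $\theta$, and its right endpoint is at most $X_s$. As $X_t$ lies in the middle half, $e_t\le\frac34e_s$. The symmetric statement holds to the left of $\theta$. Summing one geometric series on each side gives $\sum_{t:|e_t|>a}1/|e_t|\le8/a$ for every $a>0$. With $a=\ell/\sqrt n$, (C.4) now gives
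$$
\sum_i|u_i|\le na+\sum_{t:|e_t|>a}\frac{C\ell^2}{|e_t|}\le C\sqrt n\,\ell .
$$

*Lower bound.* Let $k=\lfloor\ell/10\rfloor$. By (C.2), the probability that some reached stage $t\le k$ has $|e_t|\le n^{-1/4}$ is at most $C4^kn^{-1/4}$, which tends to zero. Discard this event. If $J<k$, then (C.4) gives
$$
n=\sum_{t\le J+1}m_t\le Ck\ell^2\sqrt n,
$$
which is false for large $n$. Hence $J\ge k$, and (C.3) gives $\sum_iu_i^2\ge c\sum_{t=t_0}^kt^2\ge c\ell^3$. ∎

### C.2 Asymptotic expansion

**Proof of Theorem 5.** Write $\rho_i=\rho(x_i)$ and $\bar u=\bar x-\theta$, so that $Y_i=\beta u_i+\rho_i+\varepsilon_i$. By Lemma 6, with probability tending to one,
$$
|\bar u|\le C\ell/\sqrt n,\qquad c\ell^3\le D_n=\sum_iu_i^2-n\bar u^2\le C\ell^3 .
$$

*Nonlinear terms.* On $E_{1/2}$, only the stages $t<t_0$ can have $|e_t|>r_0$. Let $M$ be the largest value of $|\rho(X_t)|$ over the reached stages $t<t_0$, with $M=0$ if there are none. Then
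$$
|\rho_i|\le\Lambda u_i^2\quad\text{for all }i\le n,\qquad \Lambda=L+M/r_0^2 .
$$
By (C.2), $\mathbb P(M>z)\le C\,|\{x\in\mathcal I:|\rho(x)|>z\}|$. This bound does not involve $n$, and it vanishes as $z\to\infty$ because $\rho$ is finite. So $\Lambda=O_P(1)$, and Lemma 6 gives
$$
\sum_i|\rho_i|=O_P(\ell^3),\qquad \sum_i|u_i\rho_i|=O_P(K\ell).
$$

*The slope.* Each $u_i$ is a function of $(Z_t)$ and $\varepsilon_1,\dots,\varepsilon_{i-1}$. With $C$ as in Lemma 6, the sum
$$
\sum_iu_i\varepsilon_i\,\mathbf 1\{u_1^2+\dots+u_i^2\le C\ell^3\}
$$
therefore has orthogonal terms and second moment at most $\sigma^2C\ell^3$. It equals $\sum_iu_i\varepsilon_i$ with probability tending to one, so $\sum_iu_i\varepsilon_i=O_P(\ell^{3/2})$. Since $K=o(\ell)$,
$$
\begin{aligned}
D_n(\widehat\beta_n-\beta)&=\sum_iu_i\varepsilon_i-\bar u\sum_i\varepsilon_i+\sum_iu_i\rho_i-\bar u\sum_i\rho_i\\
&=O_P\big(\ell^{3/2}+\ell+K\ell+\ell^4/\sqrt n\big)=o_P(\ell^2).
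\end{aligned}
$$
Thus $\widehat\beta_n-\beta=o_P(1/\ell)$. In particular, the default values are used with vanishing probability.

*The root.* By the definition of $\widetilde\theta_n$,
$$
\widehat\beta_n\sqrt n(\widetilde\theta_n-\theta)
=-\frac1{\sqrt n}\sum_i\varepsilon_i+\sqrt n\,\bar u(\widehat\beta_n-\beta)-\frac1{\sqrt n}\sum_i\rho_i .
$$
The second term is $O_P(\ell)\,o_P(1/\ell)$, and the third is $O_P(\ell^3/\sqrt n)$. Both are $o_P(1)$. The expansion and its normal limit follow from the central limit theorem and $\widehat\beta_n\to\beta$.

*The variance.* On $E_{1/2}$ we have $|Y_i-\varepsilon_i|\le(\beta+\Lambda R)|u_i|$, so $n^{-1}\sum_i(Y_i-\varepsilon_i)^2=O_P(\ell^3/n)$. By the triangle inequality, the sample standard deviations of $(Y_i)$ and $(\varepsilon_i)$ differ by $o_P(1)$. The latter tends to $\sigma$ by the law of large numbers. Also $\widehat\beta_n^2D_n/n=O_P(\ell^3/n)$. Hence $\widehat\sigma_n^2\to\sigma^2$ and $\widehat V_n\to\sigma^2/\beta^2$ in probability, and Slutsky's theorem gives the studentized limit. ∎
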